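\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eo}{\mathbb{E}_{\omega}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Eb}{\overline{\mathcal{E}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Sandpile groups of random subgraphs]{Distribution of the entire sandpile group for random subgraphs of sparse directed graphs}
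\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keep each edge of a given directed graph on $n$ vertices independently at random. We show that the sandpile group of the resulting graph is asymptotically Cohen--Lenstra distributed, at all primes simultaneously, under a degree condition and a cut condition on the given graph. The degrees may be as small as a power of $\log n$, and neither symmetry nor expansion of large sets is required. For regular graphs, the random subgraph is coeulerian with limiting probability $\prod_{k\ge2}\zeta(k)^{-1}$. If the degrees vary by a factor $1/\alpha$, the result holds at the primes $p>1/\alpha$, and this range is sharp. The theorem contains the results of Nguyen and Wood on directed Erd\H{o}s--R\'enyi graphs and of Singhal on random directed bipartite graphs. We prove the analogous theorem for integer matrices with independent entries, including band matrices of polylogarithmic width. The main step is a delocalization theorem for harmonic functions modulo $p$, uniform in $p$.
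\end{abstract}

\maketitle

\section{Introduction}

Throughout, $V=\{1,\dots,n\}$ and
\[
d=(\log n)^{100}.
\]
For a prime $p$ and an integer $u\ge0$, the Cohen--Lenstra measure on finite abelian $p$-groups is
\[
P_{p,u}(G)=\frac{1}{|G|^u|\Aut(G)|}\prod_{k>u}(1-p^{-k}).
\]
Consider a loopless directed graph on $V$ with $\xi_{ij}$ edges from $i$ to $j$. The columns of its Laplacian are
\[
X_j=\sum_{i}\xi_{ij}(e_i-e_j),\qquad j\in V.
\]
They lie in the lattice $\Z_0^V$ of integer vectors with coordinate sum zero. For $K\subseteq V$ put
\[
S(K)=\Z_0^V/\langle X_j: j\notin K\rangle .
\]
Then $S=S(\emptyset)$ is the \emph{sandpile group}, and $S(s)=S(\{s\})$ is the sandpile group with sink $s$, the cokernel of the reduced Laplacian. A strongly connected graph with $S=0$ is called \emph{coeulerian}. Farrell and Levine \cite{FL} showed that these are exactly the graphs on which the total number of chips decides whether a chip-firing game halts. For a finite abelian group $G$, we write $G_p$ for its Sylow $p$-subgroup and $G_{>y}=\bigoplus_{p>y}G_p$.

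The distribution of $S$ is known for random subgraphs of the complete directed graph.

\begin{theorem}[Nguyen and Wood \cite{NW}]\label{thm:NW}
Fix $\delta>0$, and include each edge $i\to j$ independently with probability $q$, where $n^{-1+\delta}\le q\le 1-n^{-1+\delta}$. For every finite abelian group $G$,
\[
\lim_{n\to\infty}\PP[S\cong G]=\frac{1}{|G||\Aut(G)|}\prod_{k\ge2}\zeta(k)^{-1}.
\]
\end{theorem}

For the complete bipartite graph, the distribution at one prime was conjectured by Bhargava, DePascale and Koenig \cite{BDK} and recently established by Singhal.

\begin{theorem}[Singhal \cite{Sin}]\label{thm:Sin}
Fix a prime $p$ and constants $1/p<\alpha\le1$ and $0<q<1$. Include each directed edge between two parts of sizes $n_1$ and $\lceil\alpha n_1\rceil$ independently with probability $q$. Then the distribution of $S_p$ converges to $P_{p,1}$ as $n_1\to\infty$.
\end{theorem}

These results concern two particular host graphs, both dense and highly symmetric. We ask which properties of a host graph force the Cohen--Lenstra distribution. Our answer is that it suffices for the host to carry a circulation that is thinly spread, passes through every vertex and crosses every cut.

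For a random integer $\xi$, let $\beta(\xi)$ be the largest $\beta\in[0,1]$ such that
\[
|\E e^{\sqrt{-1}\,\theta\xi}|\le e^{-\beta(1-\cos\theta)}\qquad\text{for all real }\theta.
\]
A Bernoulli variable with mean $q$ has $\beta\ge q(1-q)$. Any bounded $\xi$ that is not constant modulo any prime has $\beta>0$. Given weights $w_{ij}\ge0$, we write $w(U,U')=\sum_{i\in U,j\in U'}w_{ij}$.

\begin{definition}
Let $0<\alpha,\gamma\le1$. A random directed graph with independent edge multiplicities $0\le\xi_{ij}\le n$ is \emph{$(\alpha,\gamma)$-admissible} if there are weights $w_{ij}\ge0$ such that
\begin{itemize}
\item[(C1)] $d\,w_{ij}\le\beta(\xi_{ij})$ for all $i,j$;
\item[(C2)] $w(i,V)=w(V,i)\in[\alpha,1]$ for all $i$;
\item[(C3)] $w(U,V\setminus U)\ge\gamma\min(|U|,n-|U|,d)$ for all $U\subseteq V$.
\end{itemize}
\end{definition}

Edges outside the support of $w$ may have any distribution. In particular, they may be forced or forbidden. Our main result is the following.

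\begin{theorem}\label{thm:main}
Fix $\alpha$ and $\gamma$. For each large $n$, take an $(\alpha,\gamma)$-admissible random directed graph and a deterministic vertex $s$. Then $S$ and $S(s)$ are finite with probability tending to $1$. For every finite abelian group $G$ whose order has no prime factor $p\le1/\alpha$,
\[
\lim_{n\to\infty}\PP[S_{>1/\alpha}\cong G]=\frac{1}{|G||\Aut(G)|}\prod_{p>1/\alpha}\prod_{k\ge2}(1-p^{-k}).
\]
Moreover,
\[
\lim_{n\to\infty}\PP[S(s)_{>1/\alpha}\text{ is cyclic}]=\prod_{p>1/\alpha}\Big(1+\frac1{p(p-1)}\Big)\prod_{k\ge2}(1-p^{-k}).
\]
\end{theorem}

When $\alpha>1/2$, no prime is excluded. Giving weight $1/D$ to each edge of a host graph yields the following case.

\begin{corollary}\label{cor:host}
Fix $\alpha$ and $\gamma$. Let $\Gamma_n$ be a simple directed graph on $V$ in which each vertex has equal in-degree and out-degree, lying in $[\alpha D,D]$. Suppose that at least $\gamma D\min(|U|,n-|U|,d)$ edges leave each $U\subseteq V$. Keep each edge independently with probability $q$, where $Dq(1-q)\ge d$, and $D$ and $q$ may depend on $n$. Then the conclusions of Theorem~\ref{thm:main} hold. In particular, if $\alpha>1/2$, then for every finite abelian group $G$,
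\[
\lim_{n\to\infty}\PP[S\cong G]=\frac{1}{|G||\Aut(G)|}\prod_{k\ge2}\zeta(k)^{-1},
\]
and the random subgraph is coeulerian with limiting probability $\prod_{k\ge2}\zeta(k)^{-1}\approx0.4358$.
\end{corollary}

The corollary applies to all regular expanders of sufficiently large polylogarithmic degree, whatever their girth. It also applies to graphs with almost no expansion, such as powers of a cycle. For the complete graph it extends Theorem~\ref{thm:NW} to polylogarithmic average degree. For the complete bipartite graph it gives Theorem~\ref{thm:Sin}, jointly at all primes $p>1/\alpha$.

The bipartite example also shows that no prime $p\le1/\alpha$ can be included. We have not tried to optimize the exponent $100$, and we do not determine its best value, which is at least $1$.

\subsection{Random matrix model}

The same method applies to matrices with independent entries. Since rows and columns are no longer identified, the cut condition takes a bipartite form.

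\begin{theorem}\label{thm:matrix}
Fix $\gamma>0$ and $u\ge0$. Let $M_n=(\xi_{ij})$ be an $n\times(n+u)$ matrix of independent random integers with $|\xi_{ij}|\le n$. Suppose that there is an $n\times n$ doubly stochastic matrix $w$ such that
\begin{itemize}
\item[(M1)] $d\,w_{ij}\le\beta(\xi_{ij})$ for all $i,j$, where $w_{ij}$ means $w_{in}$ when $j>n$;
\item[(M2)] for all $U,U'\subseteq V$,
\[
w(U,V\setminus U')+w(V\setminus U,U')\ge\gamma\min\big(|U|+|U'|,\,2n-|U|-|U'|,\,d\big).
\]
\end{itemize}
Then $\Coker(M_n)$ is finite with probability tending to $1$, and its Sylow subgroups at any finite set of primes converge jointly to $\prod_pP_{p,u}$. If $u\ge1$, then for every finite abelian group $G$,
\[
\lim_{n\to\infty}\PP[\Coker(M_n)\cong G]=\frac1{|G|^u|\Aut(G)|}\prod_{k>u}\zeta(k)^{-1}.
\]
If $u=0$, then $\Coker(M_n)$ is cyclic with limiting probability $\zeta(6)^{-1}\prod_{k\ge4}\zeta(k)^{-1}$.
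\end{theorem}

\begin{corollary}\label{cor:band}
Fix $u\geq 0$ and a bounded random integer $\xi$ that is not constant modulo any prime. Let $M_n$ be an $n\times(n+u)$ integer matrix with independent entries bounded by $n$ in absolute value. Suppose that the entries with $|i-j|\le(\log n)^{101}$ are distributed as $\xi$. Then the conclusions of Theorem~\ref{thm:matrix} hold.
\end{corollary}

\subsection{Previous results}

Friedman and Washington \cite{FW} found the limiting cokernel distribution for square Haar-random $p$-adic matrices. Wood \cite{W17,W19} developed the moment method and used it to prove universality at finitely many primes, and Koplewitz \cite{Kop} applied it to directed Erd\H{o}s--R\'enyi graphs. From this theory we need only the Haar case.

\begin{theorem}[\cite{FW}, {\cite[Corollary 3.4]{W19}}]\label{thm:haar}
For fixed $p$ and $u\ge0$, the cokernel of a Haar-random $k\times(k+u)$ matrix over $\Z_p$ converges in distribution to $P_{p,u}$ as $k\to\infty$.
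\end{theorem}

At a fixed prime, several sparse or structured models are understood. M\'esz\'aros treated random regular graphs \cite{Mes}, and Jung, Lee and Yu \cite{JLY} found the sparsity threshold for the classical matrix models. Singhal \cite{Sin2} studied undirected bipartite graphs. Kang, Lee and Yu \cite{KLY} began the study of matrices with prescribed zeros, and proposed extending the known results on sandpile groups to random graphs with forbidden edges. M\'esz\'aros \cite{MesBand} located the threshold for Haar-random band matrices at width $\log_pn$. Rajagopal \cite{Raj} proved universality for bands of width $(\log n)^{1+\delta}$, so at one prime his theorem allows narrower bands than Corollary~\ref{cor:band}. Jang, Kaplan, Lee and Yu \cite{JKLY} showed, for several patterns of zeros, that Cohen--Lenstra convergence is decided modulo $p$.

Statements about the whole group require control of primes as large as a determinant of the matrix. Nguyen and Wood achieved this for identically distributed entries \cite{NW,NW2}. Their treatment of large primes in \cite{NW} lifts structured normal vectors to characteristic zero and needs $n^{\delta}$ nonzero entries per column. We know of no earlier determination of the entire group for general sparse hosts or for narrow band matrices. Undirected graphs are not treated here.

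In Section~\ref{sec:strategy} we deduce both theorems from a delocalization statement. We prove that statement for Laplacians in Sections~\ref{sec:setup} and~\ref{sec:lap}, and for independent entries in Section~\ref{sec:ind}. Section~\ref{sec:ex} contains the examples, and Section~\ref{sec:tech} contains three technical lemmas.

\section{Strategy}\label{sec:strategy}

Singhal \cite{Sin} observed that surjective moments can diverge in bipartite models, and repaired them by conditioning on the number of vertices whose degree is divisible by $p$. For a general host no single statistic plays this role. We instead show that, with high probability, there is no irregular homomorphism from the sandpile group to any field $\Fp$. After that, first moments suffice.

We use the parameters
\[
\ell=\log n,\quad L=\ell^4,\quad \eps=L^{-2},\quad\lambda=L^7,\quad\eta=L^{-12},\quad\kappa=L^{14},\quad d=L^{25}.
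\]
We always take $n$ large. Implicit constants and $o(1)$ terms depend only on $\alpha$ and $\gamma$ unless indicated otherwise. In particular they are uniform in $p$. A prime is \emph{small} if $p\le e^L$, and \emph{large} otherwise.

If $\cM\subseteq\Z^V$ is generated by vectors of $1$-norm at most $2n^2$, such as the $X_j$, then Hadamard's inequality gives
\begin{equation}\label{eq:had}
|(\Z^V/\cM)_{\mathrm{tors}}|\le(2n^2)^n.
\end{equation}
So this order has at most $n^2$ prime factors, and at most $n$ large ones.

\subsection{Laplacian model}

Extend a function $F:V\to\Fp$ linearly to $\Z^V$. We call $F$ \emph{harmonic} at $j$ if $F(X_j)=0$. The homomorphisms $S(K)\to\Fp$ are the functions harmonic outside $K$, taken modulo constants. For $t\in\Fp$ define
\begin{equation}\label{eq:f}
f_j(t)=\sum_iw_{ij}\Big(1-\cos\frac{2\pi t(F(i)-F(j))}{p}\Big),\qquad \rho_j=\frac1p\sum_{t\in\Fp}e^{-df_j(t)}.
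\end{equation}
By Fourier inversion and (C1), every fixed $F$ satisfies
\begin{equation}\label{eq:rho}
\PP[F(X_j)=0]\le\rho_j.
\end{equation}

\begin{definition}
For small $p$, the function $F$ is \emph{spread} if $df_j(t)\ge2L$ for all $j$ and all $t\ne0$. For large $p$, it is \emph{spread} if $\rho_j\le n^{-5}$ for all $j$.
\end{definition}

\begin{proposition}\label{prop:lap}
For an $(\alpha,\gamma)$-admissible graph, the following holds with probability at least $1-3/n$. For every prime $p>1/\alpha$, every nonconstant $F:V\to\Fp$ that is harmonic at all but at most $\ell$ vertices is spread.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:lap}]
Let $\cG_K$ be the event that, for all $p>1/\alpha$, every nonconstant function to $\Fp$ that is harmonic outside $K$ is spread. It depends only on the columns outside $K$. With probability $1-o(1)$, all $\cG_K$ with $|K|\le\ell$ hold together. Write $r_p(K)=\dim S(K)/pS(K)$.

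\emph{Step 1: first moments.} If $p>1/\alpha$ is small and $F$ is spread, then $\rho_j\le(1+e^{-L})/p$. There are $p^{n-1}$ functions modulo constants, and the columns are independent. Hence
\begin{equation}\label{eq:first}
\E\big[(p^{r_p(K)}-1)\one_{\cG_K}\big]\le(1+1/n)\,p^{|K|-1}.
\end{equation}
Take $K=\{j\}$ and $p\in[n^3,2n^3]$, and sum over $j$. This shows that with probability $1-o(1)$ all the groups $S(j)$ are finite. In that case $S$ is finite, and the graph is strongly connected by the matrix-tree theorem.

\emph{Step 2: large primes.} We use the prime factors of a determinant to limit the primes that need checking, as in \cite{NP,NW}. Suppose that $S/pS\ne0$ for a large prime $p$. The $n$ columns lie in a lattice of rank $n-1$, so some $X_j$ is in the span of the others modulo $p$. For this $j$ we have $r_p(\{j\})\ge1$, and every homomorphism $S(j)\to\Fp$ kills $X_j$.

Fix $j$ and condition on the other columns, assuming that $S(j)$ is finite and $\cG_{\{j\}}$ holds. At most $n$ large primes divide $|S(j)|$. For each of them, fix one nonzero homomorphism $S(j)\to\Fp$. It kills $X_j$ with probability at most $n^{-5}$. Summing over these primes and over $j$, we find that with probability $1-o(1)$ no large prime divides $|S|$.

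\emph{Step 3: intermediate primes.} For small $p>1/\alpha$, \eqref{eq:first} gives
\[
\PP[\cG_\emptyset\text{ and }S/pS\ne0]\le \frac{2}{p(p-1)}.
\]
Together with Step 2, this shows that for every integer $y\ge1/\alpha$,
\begin{equation}\label{eq:tail}
\PP[S\text{ is finite and }S_{>y}=0]\ge1-2/y-o(1).
\end{equation}
Since $S=S(s)/\langle X_s\rangle$, the group $S(s)_{>y}$ is cyclic whenever $S(s)$ is finite and $S_{>y}=0$.

\emph{Step 4: bounded primes.} We expose a bounded number of columns last, in the spirit of \cite{Map}. Fix a positive integer $a$ whose prime factors exceed $1/\alpha$, and a set $K\ni s$ of fixed size $k\ge2$. In this step, $o(1)$ may depend on $a$ and $k$. We always have $r_p(K)\ge k-1$. For $p\mid a$, \eqref{eq:first} gives
\[
\E\big[(p^{r_p(K)}-p^{k-1})\one_{\cG_K}\big]\le1+o(1).
\]
So with probability $1-O_a(2^{-k})-o(1)$, the event $\cG_K$ holds and the columns outside $K$ are independent modulo every $p\mid a$. Condition on such columns. Then $S(K)/aS(K)\cong(\Z/a\Z)^{k-1}$.

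Let $\chi$ be a nontrivial character of this group. Some power $\chi^b$ with $b\le a$ has prime order $p$, and so comes from a spread function to $\Fp$. Since $1-\cos b\theta\le b^2(1-\cos\theta)$, we get, for $j\in K$,
\[
|\E\chi(X_j)|\le\exp\Big(-d\sum_iw_{ij}\big(1-\operatorname{Re}\chi(e_i-e_j)\big)\Big)\le e^{-2L/a^2}.
\]
The images of the $X_j$ with $j\in K$ are therefore independent and asymptotically uniform. It follows that $S/aS$ is within total variation distance $O_a(2^{-k})+o(1)$ of the cokernel of a uniform $(k-1)\times k$ matrix over $\Z/a\Z$. The same holds for $S(s)/aS(s)$ with a $(k-1)\times(k-1)$ matrix.

Let $n\to\infty$ and then $k\to\infty$. Since $a$ is arbitrary, Theorem~\ref{thm:haar} and the Chinese remainder theorem show that the Sylow subgroups of $S$ at the primes in $(1/\alpha,y]$ converge jointly to $\prod_pP_{p,1}$. Likewise those of $S(s)$ converge to $\prod_pP_{p,0}$. Summing $P_{p,0}$ over cyclic groups gives $(1+\frac1{p(p-1)})\prod_{k\ge2}(1-p^{-k})$. Now apply \eqref{eq:tail} and let $y\to\infty$.
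\end{proof}

\subsection{Independent entry model}

Here $X_j=\sum_i\xi_{ij}e_i$. We define $f_j$, $\rho_j$ and spread functions as above, with $F(i)$ in place of $F(i)-F(j)$ in \eqref{eq:f}. By (M1), the bounds for column $n$ also apply to the columns $j>n$.

\begin{proposition}\label{prop:ind}
Under the hypotheses of Theorem~\ref{thm:matrix}, the following holds with probability at least $1-3/n$. For every prime $p$, every nonzero $F:V\to\Fp$ with $F(X_j)=0$ for all but at most $\ell$ indices $j\in V$ is spread.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:matrix} assuming Proposition~\ref{prop:ind}]
Let $M'$ have columns $X_1,\dots,X_{n+1}$, where $X_{n+1}$ is an independent copy of $X_n$ if $u=0$. These are $n+1$ columns in a lattice of rank $n$. For $K\subseteq\{1,\dots,n+1\}$, let $S(K)$ be the quotient of $\Z^V$ by the columns of $M'$ outside $K$. Let $\cG_K$ be the event that every nonzero $F$, modulo any prime, that kills the columns in $V\setminus K$ is spread.

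Then \eqref{eq:first} holds as written, and Steps 1--3 apply with $\alpha=1$. So, with probability at least $1-2/y-o(1)$, the first $n$ columns have finite cokernel and $\Coker(M')_{>y}=0$. In that case $\Coker(M_n)_{>y}$ is trivial if $u\ge1$, and cyclic if $u=0$.

As in Step 4, the quotient of $(\Z/a\Z)^V$ by the first $n-k$ columns is $(\Z/a\Z)^k$ with probability $1-O_a(2^{-k})-o(1)$, and the other $k+u$ columns are asymptotically uniform in it. This gives the joint convergence to $\prod_pP_{p,u}$. Letting $y\to\infty$ finishes the proof, because $\prod_p(1+\frac1{p(p-1)})=\zeta(2)\zeta(3)/\zeta(6)$.
\end{proof}

\subsection{Guessing a harmonic function}

It remains to prove the two propositions. A fixed $F$ is harmonic with probability at most $\prod_j\rho_j$. We construct a randomized procedure that guesses every harmonic function that is not spread with much larger probability than this. By Markov's inequality, a typical graph then has no such function.

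The ratio of the two probabilities can be as small as $\exp(\ell^{O(1)})$, although both may be exponentially small in $n$. So we cannot afford even a small loss at every vertex. We attach an \emph{energy} to $F$, show that the logarithm of the ratio is at least proportional to it, and show that every loss is of smaller order. For large primes, the procedure guesses integer relations among the values of $F$ and recovers $p$ from a determinant. This avoids a sum over $p$.

Two earlier ideas underlie the argument. One is to count structured vectors without classifying them, as in Ferber, Jain, Luh and Samotij \cite{FJLS}. The other is to approximate a set from a random sample, as in Sapozhenko's graph containers \cite{Sap}.

\section{Setup for the Laplacian model}\label{sec:setup}

Fix a prime $p>1/\alpha$ and a nonconstant $F:V\to\Fp$ that is not spread. This section involves the weights $w$, but not the random graph.

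\subsection{Levels}\label{sub:levels}

Let $\mu_j=w(\{i:F(i)\ne F(j)\},j)$. We call $j$ \emph{flat} if $\mu_j\le\eta$. We divide the other vertices into \emph{generic} and \emph{structured} ones, and define a number $\Lambda\le L$, as follows.

If $p$ is small, put $\Lambda=\log p$. A nonflat vertex $j$ is generic if $df_j(t)\ge2L$ for all $t\ne0$, and structured otherwise.

If $p$ is large, let $T(x)$ count the nonflat $j$ with $\rho_j>e^{-x}$. Choose $\Lambda\in[5\ell,L/2]$ such that
\begin{equation}\label{eq:window}
T(\Lambda+2\ell)\le(1+\ell^{-3/2})\,T(\Lambda).
\end{equation}
This is possible: if \eqref{eq:window} failed at $5\ell+2k\ell$ for all $0\le k\le\lceil2\ell^{5/2}\rceil$, then $T$ would exceed $n$. A nonflat vertex $j$ is generic if $\rho_j\le e^{-\Lambda}$, and structured otherwise.

Since $F$ is not spread, some vertex is not generic.

For a list $I$ of vertices, with repetitions allowed, let $\nu_{j,I}$ be the distribution of
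\begin{equation}\label{eq:nu}
F(j)+\sum_{k\in I}x_k\big(F(k)-F(j)\big).
\end{equation}
Here each entry of the list gets an independent coefficient $x_k$, equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. We now assign to each vertex a \emph{level} $h_j$ and a \emph{defect} $\delta_j$, and to each nongeneric vertex a list $I_j$.
\begin{itemize}
\item If $j$ is flat, put $h_j=0$ and $\delta_j=\mu_j/\eta$, and let $I_j$ be empty.
\item If $j$ is generic, put $h_j=\Lambda$ and $\delta_j=0$.
\item If $j$ is structured, put $\delta_j=1$. Take the integer $h_j\ge1$ and the list $I_j$ from Lemma~\ref{lem:LO}, applied to the weights $w_{ij}$ and the values $F(i)-F(j)$.
\end{itemize}
Lemma~\ref{lem:LO} requires that $\rho_j\ge e^{-L}$ and that $df_j(t)<2L$ for some $t\ne0$. For small $p$, this follows from $\rho_j\ge1/p$ and the definition. For large $p$, both follow from $\rho_j>e^{-L/2}$. The lemma gives $h_j+1\le\log(1/\rho_j)\le\Lambda$, and shows that structured vertices exist only when $p>L^2$. Thus distinct levels differ by at least
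\[
\tau=\begin{cases}\log p&\text{if }p\le L^2,\\ 1&\text{if }p>L^2.\end{cases}
\]

We say that a nongeneric vertex $j$ \emph{mispredicts} $i$ if $\nu_{j,I_j}(F(i))<e^{-h_j}$. By construction,
\begin{equation}\label{eq:mis}
w(\{i: j\text{ mispredicts }i\},j)\le\eta\delta_j.
\end{equation}
Put $g_j=h_j+\delta_j/4$ and $\Delta=\sum_j\delta_j$. Then
\begin{equation}\label{eq:g}
0\le g_j\le\Lambda\qquad\text{and}\qquad\log(1/\rho_j)\ge g_j-e^{-L},
\end{equation}
where the term $e^{-L}$ is needed only for small $p$. This is immediate unless $j$ is flat. In that case $f_j$ takes values in $[0,2\mu_j]$ and has mean $\mu_j$. Convexity gives $\rho_j\le(1+e^{-2d\mu_j})/2$, so $1-\rho_j\ge\min(1,2d\mu_j)/4\ge\delta_j/4$.

Finally, color $j$ with $\varphi(j)=F(j)$ if it is flat, and with $\varphi(j)=*$ otherwise. For any coloring $\varphi$, write
\[
\partial\varphi=\sum_{i,j}w_{ij}\one[\varphi(i)\ne\varphi(j)].
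\]

\subsection{Costs and energy}

We use auxiliary randomness $\omega$, whose distribution depends only on $w$. It has three independent parts:
\begin{itemize}
\item a set $J$ that contains each vertex independently with probability $\lambda/d$;
\item a set of \emph{active} pairs that contains each $(i,j)$ independently with probability $dw_{ij}$;
\item the random partition of $V$ into blocks and the set $\mathcal T$ of pairs given by Lemma~\ref{lem:part}.
\end{itemize}
Say that $i$ is \emph{linked} to $j$ if $j\in J$ and $(i,j)$ is active. For fixed $i$ these events are independent, with probabilities $\lambda w_{ij}$.

The \emph{guide} of $i$ is the vertex of least level to which $i$ is linked, with ties broken by label. The \emph{cost} $c_i$ is the level of the guide, or $\Lambda$ if $i$ has no link. Define
\[
A=\{i:c_i=\Lambda\},\qquad B=\big\{j:w(\{i:c_i\ge c_j\},j)\le\eps\big\}.
\]
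So $B$ consists of the vertices that cost more than almost all their in-neighbors. At these vertices we will find $F$ by solving the harmonic equations. Put
\[
N=\sum_{i,j}w_{ij}\one[h_j>c_i],\qquad\Theta=\sum_{i,j}w_{ij}\one[h_j<c_i],\qquad H=\sum_{j\notin B}(h_j-c_j)_+.
\]
The \emph{energy} is
\[
\En=H+\sum_{j\notin B}\delta_j,\qquad\text{and we set}\qquad\Eb=1+\Eo\En.
\]

\begin{lemma}\label{lem:det}
For every $\omega$,
\begin{enumerate}
\item $(\alpha-o(1))\tau|B|\le H+L\Theta$;
\item at most $L^2\Theta$ vertices $j\notin B$ have $h_j<c_j$;
\item $N+\Delta+\partial\varphi=O(\En+L\Theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C2), $\sum_{i,j}w_{ij}(c_i-c_j)=0$ and $w(V,j)\le1$. Therefore
\[
H\ge\sum_{j\notin B}\sum_iw_{ij}(h_j-c_j)
=\sum_{j\notin B}\sum_iw_{ij}(h_j-c_i)+\sum_{j\in B}\sum_iw_{ij}(c_j-c_i).
\]
Let $N'$ be the contribution to $N$ from $j\notin B$. The first sum on the right is at least $\tau N'-L\Theta$. The second is at least $(\tau(\alpha-\eps)-\eps L)|B|$. This proves (1), and shows that $N'+|B|=O(H+L\Theta)$.

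If $j\notin B$ and $h_j<c_j$, then $j$ contributes more than $\eps$ to $\Theta$. This proves (2).

For (3), note that $N\le N'+|B|$ and $\Delta\le\En+|B|$. Pairs of flat vertices contribute at most $\eta\Delta$ to $\partial\varphi$. By (C2), the remaining pairs contribute twice the weight of the pairs $(i,j)$ with $h_i>0=h_j$. Such a pair is counted in $\Theta$ unless $c_i=0$. There are at most $|B|+H/\tau$ vertices $i$ with $h_i>c_i$, which completes the proof.
\end{proof}

The next lemma shows that the error term $\Theta$ is small on average.

\begin{lemma}\label{lem:sample}
We have $\Eo\Theta=O((1+\Eo N)/\lambda)$. If at most $d/\lambda$ vertices are nongeneric, then $\Eo N\ge\alpha^2\lambda/4$.
\end{lemma}

\begin{proof}
Fix $i$, and let $N_i$ and $\Theta_i$ be its contributions to $N$ and $\Theta$. For every level $h$,
\[
\PP_\omega[c_i>h]\le\exp\big(-\lambda\, w(i,\{j:h_j\le h\})\big).
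\]
If $\Theta_i\ge y>0$, then $c_i$ exceeds the least level $h$ with $w(i,\{j:h_j\le h\})\ge y$. Hence $\PP_\omega[\Theta_i\ge y]\le e^{-\lambda y}$, and so $\Eo\Theta_i\le1/\lambda$.

Let $h^*$ be the least level with $w(i,\{j:h_j\le h^*\})\ge w(i,V)/2$, and let $b_i=w(i,\{j:h_j<h^*\})$. If $c_i<h^*$, then $N_i\ge\alpha/2$. Thus
\begin{equation}\label{eq:Ni}
\Eo N_i\ge\frac\alpha2(1-e^{-\lambda b_i})\ge\frac\alpha4\min(1,\lambda b_i).
\end{equation}
If $c_i\le h^*$, then $\Theta_i\le b_i$. It follows that
\[
\Eo\Theta_i\le\min(1/\lambda,b_i)+e^{-\alpha\lambda/2}\le\frac4{\alpha\lambda}\Eo N_i+e^{-\alpha\lambda/2}.
\]
Summing over $i$ gives the first claim.

Now suppose that the set $U$ of nongeneric vertices has size at most $d/\lambda$. Since $w_{ij}\le1/d$, every $i$ has $h^*=\Lambda$ and $b_i=w(i,U)\le1/\lambda$. As $U$ is nonempty, $\sum_ib_i\ge\alpha$. The second claim follows from \eqref{eq:Ni}.
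\end{proof}

\begin{lemma}\label{lem:energy}
We have $\Eo\Theta=O(\Eb/\lambda)$, $\ \Delta+\partial\varphi=O(\Eb)$ and $\lambda=O(\Eb)$.
\end{lemma}

\begin{proof}
The two previous lemmas give $\Eo\Theta=O((\Eb+L\Eo\Theta)/\lambda)$. Since $L=o(\lambda)$, the first bound follows. The second comes from averaging Lemma~\ref{lem:det}(3).

For the third, we may suppose that $\Eb\le\lambda$, so that $\Delta+\partial\varphi=O(\lambda)$. Sum (C3) over the color classes $U$ of $\varphi$ to get
\[
\sum_U\min(|U|,n-|U|,d)=O(\lambda).
\]
As $\lambda=o(d)$, one class contains all but $O(\lambda)$ vertices.

Suppose that its color is some $a\in\Fp$, and choose $i$ with $F(i)\ne a$. The weight from $i$ to this class is at least $\alpha-O(\lambda/d)$. Hence $\Delta\ge\alpha/(2\eta)$, which contradicts $\Delta=O(\lambda)$.

So the color is $*$. There are at most $\Delta$ structured vertices, and therefore only $O(\lambda)$ nongeneric ones. Lemma~\ref{lem:sample} now gives $\alpha^2\lambda/4\le\Eo N=O(\Eb)$.
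\end{proof}

\subsection{Messages}

A \emph{skeleton} $\sigma$ consists of the following data:
\begin{itemize}
\item sets $K,Z\subseteq V$;
\item for each $i$ a cost $c_i$, which is an integer in $[0,L]$ or a formal symbol $\Lambda$ larger than all integers;
\item for each $i$ with $c_i\ne\Lambda$, an \emph{anchor} $o_i\in Z$ and a list $I(i)$ of at most $10\kappa$ elements of $Z$.
\end{itemize}
A skeleton determines $A$ and $B$. It mentions neither a prime nor any value of a function.

Given $F$, $\omega$ and a set $K$ with $|K|\le\ell$, we describe a skeleton by a short \emph{message}. Let $\psi$ be the approximation to $\varphi$ from Lemma~\ref{lem:part}. Let $\mathcal D$ be the set of vertices that are structured or have $\psi(j)\ne\varphi(j)$. The message lists the following.
\begin{enumerate}
\item The set $K$, and the vertices $i\notin A$ that are mispredicted by their guides.
\item The pairs in $\mathcal T$ whose ends have different colors under $\psi$.
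\item The color under $\psi$ of each component obtained by joining blocks along the other pairs of $\mathcal T$. A color $a\in\Fp$ is named by a vertex at which $F$ equals $a$.
\item Each $j\in J\cap\mathcal D$, with its level and, if it is nongeneric, its list $I_j$.
\end{enumerate}
This is a word in a fixed alphabet of at most $2n$ symbols, consisting of vertices, levels and punctuation. Let $m\geq 1$ be its length, and let $Z$ be the set of vertices that occur in it. Then $|K|,|Z|\le m$.

The message and $\omega$ determine the level of every $j\in J$. For nongeneric $j\in J$, they also determine $I_j$ and a vertex $o\in Z$ with $F(o)=F(j)$. Indeed, if $j\in\mathcal D$ we use (4) and take $o=j$. Otherwise $j$ is generic if $\psi(j)=*$, and flat if not, in which case $o$ is the vertex naming $\psi(j)$.

So they determine all guides and costs. For $i\notin A$, let $o_i$ and $I(i)$ be the vertex $o$ and the list that belong to the guide of $i$. We have obtained a skeleton by a decoding rule that does not depend on $p$ or $F$.

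\begin{lemma}\label{lem:length}
We have $\Eo m=O(\ell L^{-4}\Eb)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mis}, the expected number of vertices mispredicted by their guides is at most $\lambda\eta\Delta$. By Lemma~\ref{lem:part}, parts (2) and (3) have expected length $O(1+\ell^2\partial\varphi/d)$, and $\Eo|\mathcal D|=O(\Delta+\ell\,\partial\varphi)$. Since $J$ is independent of $\mathcal D$,
\[
\Eo m=O\Big(\ell+\lambda\eta\Delta+\frac{\ell^2}{d}\partial\varphi+\frac{\kappa\lambda}{d}(\Delta+\ell\,\partial\varphi)\Big).
\]
Now use Lemma~\ref{lem:energy}, together with $\lambda\eta=L^{-5}$ and $\kappa\lambda/d=L^{-4}$.
\end{proof}

\section{Laplacian model}\label{sec:lap}

\subsection{Two tests}

Fix a skeleton $\sigma$. A \emph{test} is a randomized procedure of the following kind. It chooses a set $R\subseteq V$ without looking at the graph, reads the columns $X_j$ with $j\in R$, and either gives up or outputs a subgroup $\cM\subseteq\Z_0^V$. Its \emph{score} is
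\[
\prod_{j\notin R\cup K}\frac{\one[X_j\in\cM]}{\PP[X_j\in\cM]},
\]
where the probabilities are computed with $\cM$ held fixed. The score is zero if the test gives up or a denominator vanishes. Since the columns are independent, the expected score is at most $1$.

Write $V_0=V\setminus(Z\cup A\cup B)$. Both of our tests begin by drawing, independently for each $i\in V_0$, the vector
\[
z_i=e_i-e_{o_i}-\sum_{k\in I(i)}x_k(e_k-e_{o_i}),
\]
with coefficients distributed as in \eqref{eq:nu}.

\emph{The first test} chooses a small prime $p'$ uniformly and builds a function $F':V\to\mathbb F_{p'}$. It chooses the values on $Z\cup(A\setminus B)$ independently and uniformly. It defines the values on $V_0$ by $F'(z_i)=0$. It then reads the columns in $R=B$, and chooses the values on $B\setminus Z$ uniformly among those that make $F'$ harmonic on $B\setminus K$. If there are none it gives up. Otherwise it outputs $\Z_0^V\cap\ker F'$.

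\emph{The second test} chooses a uniform vertex $j_0$, and a set $Y$ containing each vertex independently with probability $1/n$. It puts $R_0=(A\cup B)\mathbin{\triangle}Y$, reads the columns in $R=R_0\cup\{j_0\}$, and forms
\[
\cM_0=\langle z_i:i\in V_0\rangle+\langle X_j:j\in R_0\rangle.
\]
With probability $1/2$ it outputs the saturation $\Z_0^V\cap\Q\cM_0$. Otherwise it chooses uniformly a prime $p'$ dividing the order of the torsion subgroup of $\Z_0^V/(\cM_0+\Z X_{j_0})$, and outputs $\cM_0+p'\Z_0^V$. It gives up if there is no such prime.

Let $W_\sigma$ be the sum of the two scores, averaged over the random choices of the tests. This is a function of the graph, and $\E W_\sigma\le2$. Let $\Xi_\sigma$ be the random variable of Lemma~\ref{lem:corank}, which controls the corank of the $B\times B$ submatrix of the Laplacian. Define
\[
\mathcal W=\Eo\sum_{\text{words}}(4n)^{-m}\big(W_\sigma+e^{\eps\Xi_\sigma-L^3}\big).
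\]
The sum is over all nonempty words that, together with $\omega$, decode to a skeleton. In each term $m$ is the length of the word and $\sigma$ is that skeleton. The weights $(4n)^{-m}$ sum to at most $1$, so $\E\mathcal W\le3$ and
\begin{equation}\label{eq:good}
\PP[\mathcal W\le n]\ge1-3/n.
\end{equation}
We will show that the conclusion of Proposition~\ref{prop:lap} holds on this event.

For the rest of the section, fix an outcome of the graph that has positive probability. Let $p>1/\alpha$, and let $F:V\to\Fp$ be nonconstant, not spread, and harmonic outside a set $K$ with $|K|\le\ell$. For each $\omega$, let $\sigma$ be the skeleton from Section~\ref{sec:setup} and $m$ the length of its message. Let $r$ be the corank modulo $p$ of the $B\times B$ submatrix of the Laplacian.

No vertex of $V_0$ is mispredicted by its guide. So the vectors drawn by either test satisfy
\begin{equation}\label{eq:z}
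\PP\big[F(z_i)=0\text{ for all }i\in V_0\big]\ge\exp\Big(-\sum_{i\notin A\cup B}c_i\Big).
\end{equation}

\subsection{Small primes}

\begin{lemma}\label{lem:small}
If $p$ is small, then
\[
\log W_\sigma\ge\sum_{j\notin B}(g_j-c_j)-r\log p-O(Lm).
\]
\end{lemma}

\begin{proof}
The first test chooses $p'=p$ with probability at least $e^{-L}$. Given this, it chooses $F'=F$ outside $B\setminus Z$ with probability at least $p^{-m}\exp(-\sum_{i\notin B}c_i)$. Here we used \eqref{eq:z} and the fact that $c_i=\log p$ on $A$.

The linear system in the last step then has $F$ as a solution. Two solutions differ by a function supported on $B$ that kills the columns in $B\setminus K$. So there are at most $p^{r+m}$ solutions.

When $F'=F$, the score is at least $\prod_{j\notin B\cup K}\rho_j^{-1}$ by \eqref{eq:rho}. By \eqref{eq:g}, its logarithm is at least $\sum_{j\notin B}g_j-Lm-1$. Multiplying these estimates proves the lemma.
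\end{proof}

\subsection{Large primes}

\begin{lemma}\label{lem:large}
If $p$ is large and $A^*=\{j\in A\setminus B:\rho_j>e^{-\Lambda-2\ell}\}$, then
\[
\log W_\sigma\ge\sum_{j\notin B}(g_j-c_j)-2\ell|A^*|-O(Lr+Lm).
\]
\end{lemma}

\begin{proof}
We use the second test. Condition on vectors $z_i$ with $F(z_i)=0$ for all $i\in V_0$. They are independent modulo $p$, because their coordinates in $V_0$ form an identity matrix.

Extend them to a basis of the span modulo $p$ of all the $z_i$ and all the $X_j$ with $j\notin K$. Do this by adding columns outside $K$, using as many as possible from $B$. Let $R_0$ index the columns added. We first estimate the distance from $R_0$ to $A\cup B$.

The $z_i$ vanish on $B\setminus Z$. So $|R_0\cap B|$ is at least the rank modulo $p$ of the submatrix with rows $B\setminus Z$ and columns $B\setminus K$. This gives $|B\setminus R_0|\le r+2m$. Also $|R_0|\le n-|V_0|\le|A\cup B|+m$. Writing $A'=A\setminus(B\cup R_0)$, we obtain
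\begin{equation}\label{eq:R}
|R_0\setminus(A\cup B)|\le|A'|+r+3m,\qquad|R_0\mathbin{\triangle}(A\cup B)|\le2|A'|+2r+5m.
\end{equation}
The test therefore chooses this set $R_0$ with probability at least $\frac14n^{-2|A'|-2r-5m}$.

Suppose that it does. We claim that, with probability at least $1/(2n^3)$, its output satisfies
\begin{equation}\label{eq:out}
X_j\in\cM\subseteq\ker F\qquad\text{for all }j\notin K.
\end{equation}
The generators of $\cM_0$ lie in $\ker F$ and are independent modulo $p$. Hence $\cM_0$ has index prime to $p$ in its saturation, which therefore lies in $\ker F$. If the saturation contains every $X_j$ with $j\notin K$, it satisfies \eqref{eq:out}.

Otherwise, take $j_0\notin K$ with $X_{j_0}\notin\Q\cM_0$. The generators of $\cM_0+\Z X_{j_0}$ are independent over $\Q$ and dependent modulo $p$. So $p$ is among the primes from which $p'$ is chosen, and there are at most $n^2$ of these by \eqref{eq:had}. The output $\cM_0+p\Z_0^V$ satisfies \eqref{eq:out}. This proves the claim.

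For $j\in A\setminus B$, put $g_j^+=g_j+2\ell\,\one[j\notin A^*]$. Since $g_j\le\Lambda$, we have $g_j^+\le\log(1/\rho_j)$ and $g_j^+\le\Lambda+2\ell\le L$. When \eqref{eq:out} holds, the logarithm of the score is thus at least
\[
\sum_{j\notin A\cup B\cup R_0}g_j+\sum_{j\in A'}g_j^+-L(m+1)
\ge\sum_{j\notin A\cup B}g_j+\sum_{j\in A'}(g_j^+-\Lambda)-O(Lr+Lm),
\]
where we used \eqref{eq:R}. Including the probability of making the right choices, the expected score given the $z_i$ has logarithm at least
\[
\sum_{j\notin A\cup B}g_j+\sum_{j\in A'}(g_j^+-\Lambda-2\ell)-O(Lr+Lm).
\]
The quantity $g_j^+-\Lambda-2\ell$ is nonpositive for all $j\in A\setminus B$. So we may extend the second sum to $A\setminus B$, where it equals $\sum_{j\in A\setminus B}(g_j-c_j)-2\ell|A^*|$. The resulting bound no longer depends on the $z_i$, and \eqref{eq:z} completes the proof.
\end{proof}

\subsection{Comparing the gain with the losses}

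\begin{proof}[Proof of Proposition~\ref{prop:lap}]
Suppose that $\mathcal W\le n$ and that $p$ and $F$ exist as above. By \eqref{eq:good}, it suffices to derive a contradiction.

For each $\omega$, keep only the term of $\mathcal W$ that belongs to the message of $F$. Jensen's inequality, applied to each of its two summands, gives
\begin{equation}\label{eq:jensen}
\Eo\log W_\sigma\le O(\ell\,\Eo m),\qquad\eps\,\Eo\Xi_\sigma\le L^3+O(\ell\,\Eo m).
\end{equation}

We next bound the terms in Lemmas~\ref{lem:small} and~\ref{lem:large}. By Lemma~\ref{lem:det}(2),
\[
\sum_{j\notin B}(g_j-c_j)\ge H+\frac14\sum_{j\notin B}\delta_j-L^3\Theta.
\]
A nongeneric vertex of $A^*$ has $h_j<c_j$. The number of generic vertices in $A^*$ is at most $\ell^{-3/2}\Delta$, by \eqref{eq:window}. Hence $|A^*|\le L^2\Theta+\ell^{-3/2}\Delta$.

Lemma~\ref{lem:corank} gives $r\le(1/p+4\eps)|B|+\Xi_\sigma$. If $p>L^2$, then $Lr\le o(|B|)+L\Xi_\sigma$. If $p\le L^2$, then $\log p=\tau$. Let $p_1$ be the least prime greater than $1/\alpha$. In all cases, the loss caused by $r$ is at most
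\[
\Big(\frac1{p_1}+o(1)\Big)\tau|B|+O(L\Xi_\sigma)\le\Big(\frac1{\alpha p_1}+o(1)\Big)(H+L\Theta)+O(L\Xi_\sigma),
\]
by Lemma~\ref{lem:det}(1). Here we use the hypothesis $p>1/\alpha$, in the form $\alpha p_1>1$. We conclude that, for some $\gamma_1>0$ depending only on $\alpha$ and for every $\omega$,
\[
\log W_\sigma\ge\gamma_1\En-O\big(L^3\Theta+\ell^{-1/2}\Delta+Lm+L\Xi_\sigma\big).
\]
Average over $\omega$ and apply \eqref{eq:jensen}:
\[
\gamma_1(\Eb-1)=O\big(L^3\Eo\Theta+\ell^{-1/2}\Delta+\ell L^3\Eo m+L^6\big).
\]
By Lemmas~\ref{lem:energy} and~\ref{lem:length}, the right side is
\[
O\big(L^{-4}+\ell^{-1/2}+\ell^2L^{-1}+L^{-1}\big)\Eb=o(\Eb).
\]
This is impossible for large $n$, since $\Eb$ is at least a constant multiple of $\lambda$.
\end{proof}

\section{Independent entry model}\label{sec:ind}

\begin{proof}[Proof of Proposition~\ref{prop:ind}]
We follow Sections~\ref{sec:setup} and~\ref{sec:lap} with $\alpha=1$, for a nonzero $F$ that is not spread. Replace $\Z_0^V$ by $\Z^V$. Replace the reference value $F(j)$ by $0$ in \eqref{eq:nu} and in the definition of $\mu_j$. Anchors are not needed, so $z_i=e_i-\sum_{k\in I(i)}x_ke_k$. Levels now belong to columns and costs to rows.

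The construction of levels, the definitions of $c_i$, $A$, $N$ and $\Theta$, and Lemma~\ref{lem:sample} are unchanged. We set $B=\emptyset$ and $r=\Xi_\sigma=0$. The remaining changes are at the three places where we identified row $i$ with column $i$.

\emph{The coloring.} Let $\widetilde V$ be the disjoint union of the rows and the columns. Join row $i$ and column $j$ with weight $w_{ij}$ in both directions. These weights are at most $1/d$, and they satisfy (C2), and (C3) by (M2). We apply Lemma~\ref{lem:part} to $\widetilde V$.

Color a column $0$ if it is flat and $*$ otherwise. Let $v_i$ be the weight from row $i$ to the flat columns, and color that row $0$ if $v_i\ge1/2$ and $*$ otherwise. If $c_i=0$, then row $i$ contributes $1-v_i$ to $N$. If $c_i>0$, it contributes at least $v_i$ to $\Theta$. So for every $\omega$,
\[
\partial\varphi=2\sum_i\min(v_i,1-v_i)\le2(N+\Theta).
\]
Messages are formed as before, with $\mathcal D$ a set of columns and with the two colors named directly.

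\emph{The energy.} Define $\En=N+\Delta$. The last display gives Lemma~\ref{lem:det}(3). The proof of Lemma~\ref{lem:energy} then applies on $\widetilde V$. In the case that almost all columns are flat, it uses a row with $F(i)\ne0$. Lemma~\ref{lem:length} follows as before. Since $w$ is doubly stochastic,
\begin{equation}\label{eq:indgain}
\sum_jg_j-\sum_ic_i=\sum_{i,j}w_{ij}(h_j-c_i)+\frac\Delta4\ge\frac\En4-L\Theta.
\end{equation}

\emph{The second test.} By Birkhoff's theorem there is a random permutation $\pi$ of $V$ with $\PP[\pi(i)=j]=w_{ij}$. Add it to $\omega$ as a further independent part, and let the second test use $R_0=\pi(A)\mathbin{\triangle}Y$. In the proof of Lemma~\ref{lem:large}, replace $A$ by $\pi(A)$ wherever it indexes columns. Thus $A'=\pi(A)\setminus R_0$ and $A^*=\{j\in\pi(A):\rho_j>e^{-\Lambda-2\ell}\}$. Because $|\pi(A)|=|A|$, the bounds \eqref{eq:R} still hold, and the proof gives
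\begin{equation}\label{eq:indW}
\log W_\sigma\ge\sum_jg_j-\sum_ic_i-2\ell|A^*|-O(Lm).
\end{equation}
For small $p$, Lemma~\ref{lem:small} gives \eqref{eq:indW} with $A^*=\emptyset$. A nongeneric column $\pi(i)\in A^*$ has $h_{\pi(i)}<c_i$. Hence $\Eo|A^*|\le\Eo\Theta+\ell^{-3/2}\Delta$.

On the event $\mathcal W\le n$, we combine \eqref{eq:jensen}, \eqref{eq:indgain} and \eqref{eq:indW} to get
\[
\Eb-1=O\big(L\,\Eo\Theta+\ell^{-1/2}\Delta+L\,\Eo m\big)=o(\Eb).
\]
This contradicts $\lambda=O(\Eb)$.
\end{proof}

\section{Examples and sharpness}\label{sec:ex}

For $x,y\in[0,1]$, put $Q(x,y)=x(1-y)+y(1-x)$. Then $Q\ge(x+y)/2$ if $x,y\le1/2$, and $Q\ge(2-x-y)/2$ if $x,y>1/2$. In the remaining cases $Q\ge1/2$.

\subsection{Band matrices}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
Let $D=\lfloor\ell^{101}/2\rfloor$. Let $w$ be the transition matrix of the walk on $V$ whose steps are uniform in $\{-D,\dots,D\}$, reflected at $1/2$ and $n+1/2$. It is symmetric, and hence doubly stochastic. It vanishes outside the band $|i-j|\le D$, and on that band it lies between $1/(2D+1)$ and $2/(2D+1)$. So (M1) holds for large $n$.

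To check (M2), split $V$ into consecutive intervals with lengths between $D/4$ and $D/2$. Let $x_k$ and $y_k$ be the densities of $U$ and $U'$ in the $k$th interval. The left side of (M2) is at least a constant times
\[
D\sum_{|k-k'|\le1}Q(x_k,y_{k'}).
\]
If all the densities are at most $1/2$, this is at least $|U|+|U'|$. If they all exceed $1/2$, it is at least $2n-|U|-|U'|$. Otherwise it is at least $D/2$.
\end{proof}

The same computation with $U=U'$ verifies the cut condition of Corollary~\ref{cor:host} for powers of a cycle.

\subsection{Bipartite graphs}

Take the complete directed bipartite graph with parts of sizes $n_1$ and $n_2=\lceil\alpha n_1\rceil$, and put $D=n_1$. If $U$ has densities $x$ and $y$ in the two parts, then the number of edges leaving $U$ is
\[
n_1n_2\,Q(x,y)\ge\frac{n_2}2\min(|U|,n-|U|).
\]
So Corollary~\ref{cor:host} applies with $\gamma=\alpha/2$.

Now fix $0<q<1$ and a prime $p\le1/\alpha$. We recall the obstruction found in \cite{Kop2,BDK}. The in-degrees in the first part are independent, and each is divisible by $p$ with probability exponentially close to $1/p$. By the central limit theorem, with probability bounded away from zero, more than $n_2+\sqrt{n_1}$ of them are divisible by $p$. Modulo $p$, the corresponding columns are supported on the second part. Hence $\dim S/pS\ge\sqrt{n_1}-1$, and $S_p$ has no limiting distribution. The range of primes in Theorem~\ref{thm:main} is therefore sharp for every $\alpha$.

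Finally, $d$ cannot be replaced by $\frac14\log n$. The directed Erd\H{o}s--R\'enyi graph with $q=\frac{\log n}{2n}$ has many vertices of in-degree zero with high probability, and two such vertices make $S$ infinite.

\section{Technical Lemmas}\label{sec:tech}

The first lemma is an inverse Littlewood--Offord statement. Its proof combines Hal\'asz's level set argument \cite{Hal}, comparison with a lazier walk as in Kahn, Koml\'os and Szemer\'edi \cite{KKS}, and random sampling in the spirit of Croot and Sisask \cite{CS}.

\begin{lemma}\label{lem:LO}
Let $y_i\in\Fp$ and $w_i\ge0$, with $\sum_iw_i\le1$ and $\sum_{y_i\ne0}w_i>\eta$. Put
\[
f(t)=\sum_iw_i\big(1-\cos(2\pi ty_i/p)\big),\qquad\Psi(x)=\frac1p\sum_{t\in\Fp}e^{-xf(t)}.
\]
Suppose that $\Psi(d)\ge e^{-L}$ and that $df(t_0)<2L$ for some $t_0\ne0$. Then $p>L^2$. Moreover, there are an integer $h\ge1$ and a list $I$ of at most $10\kappa$ indices such that
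\[
\Psi(d)\le e^{-h-1}\qquad\text{and}\qquad\sum_{i:\ \nu_I(y_i)<e^{-h}}w_i\le\eta.
\]
Here $\nu_I$ is the distribution of $\sum_{k\in I}x_ky_k$, with coefficients as in \eqref{eq:nu}.
\end{lemma}

\begin{proof}
We first show that $\Psi(d)=o(\Psi(\kappa))$. Let $\Omega(x)=\{t:f(t)\le x\}$ and $k=\lfloor L^5\rfloor$. The function $\sqrt f$ is subadditive, so the $k$-fold sumset of $\Omega(x)$ lies in $\Omega(k^2x)$. The mean of $f$ exceeds $\eta$, so $\Omega(\eta)\ne\Fp$. By the Cauchy--Davenport theorem,
\begin{equation}\label{eq:CD}
|\Omega(k^2x)|\ge k(|\Omega(x)|-1)\qquad\text{whenever }k^2x\le\eta.
\end{equation}
The set $\Omega(2L/d)$ contains $0$ and $t_0$, and $2Lk^2/d\le2/\kappa\le\eta$. Hence $|\Omega(2/\kappa)|\ge k$. This gives $p\ge k>L^2$ and $\Psi(\kappa)\ge k/(e^2p)$.

Now use the formula $\Psi(x)=p^{-1}\int_0^\infty e^{-y}|\Omega(y/x)|\,dy$, and apply \eqref{eq:CD} with $x=y/d$ for $y\le\kappa\eta=L^2$. We get
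\[
\Psi(d)\le\frac1p+\frac{\Psi(\kappa)}k+e^{-L^2}=o(\Psi(\kappa)),
\]
since $\Psi(\kappa)\ge\Psi(d)\ge e^{-L}$. So $h=\lceil\log(4/\Psi(\kappa))\rceil$ satisfies $\Psi(d)\le e^{-h-1}$.

Next, let $I$ contain each index $i$ an independent Poisson number of times, with mean $2\kappa w_i$. The Fourier transform of $\nu_I$ is nonnegative and has expectation $e^{-\kappa f}$. In particular, $\nu_I$ is largest at $0$, and $\E\nu_I(0)=\Psi(\kappa)$. Let
\[
D_I=\sum_iw_i\big(\nu_I(0)-\nu_I(y_i)\big).
\]
By Fourier inversion, $\E D_I=-\Psi'(\kappa)$. Since $\log\Psi$ is convex and $\Psi(0)=1$,
\[
\E D_I\le\frac{\Psi(\kappa)}{\kappa}\log\frac1{\Psi(\kappa)}\le\frac L\kappa\Psi(\kappa).
\]
Also $\PP[|I|>10\kappa]\le e^{-\kappa}$. Taking expectations, we see that some $I$ satisfies
\[
\nu_I(0)-\frac{2D_I}\eta-\one[|I|>10\kappa]\ge\frac{\Psi(\kappa)}2.
\]
This list has $|I|\le10\kappa$, $\nu_I(0)\ge2e^{-h}$ and $D_I\le\eta\nu_I(0)/2$. An index with $\nu_I(y_i)<e^{-h}$ contributes at least $w_i\nu_I(0)/2$ to $D_I$. The total weight of such indices is therefore at most $\eta$.
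\end{proof}

The second lemma lets us describe a coloring approximately, at a cost far below the weight of its boundary. We find expanding subgraphs by maximizing a density, following Koml\'os and Szemer\'edi \cite{KS}. We then record cuts on a random connected subgraph, much as Karger \cite{Kar} does with spanning trees.

\begin{lemma}\label{lem:part}
Suppose that weights $0\le w_{ij}\le1/d$ on a set of at most $2n$ vertices satisfy \textup{(C2)} and \textup{(C3)}, with $n-|U|$ read as the size of the complement of $U$. There are a random partition of the vertices into blocks, and a random set $\mathcal T$ of pairs connecting all the blocks, with the following property. For every coloring $\varphi$ there is a coloring $\psi$, determined by $\varphi$ and the partition, that is constant on blocks, uses only colors of $\varphi$, and satisfies
\begin{align*}
\E\,|\{i:\psi(i)\ne\varphi(i)\}|&=O(\ell\,\partial\varphi),\\
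\E\,|\{(i,j)\in\mathcal T:\psi(i)\ne\psi(j)\}|&=O(\ell^2\partial\varphi/d).
\end{align*}
\end{lemma}

\begin{proof}
Put $\theta(C)=w(C,C)/|C|^{1+1/\ell}$. Call a nonempty set $C$ a \emph{core} if $\theta(C)\ge\alpha/30$ and $\theta(C')\le\theta(C)$ for all nonempty $C'\subseteq C$. Since $w(C,C)\le|C|^2/d$, a core has at least $\alpha d/30$ vertices. If a core is divided into color classes $C_k$, then the pairs in $C$ with ends of different colors have weight at least
\begin{equation}\label{eq:core}
\theta(C)\sum_k|C_k|\big(|C|^{1/\ell}-|C_k|^{1/\ell}\big)\ge\frac{\alpha\log2}{30\,\ell}\Big(|C|-\max_k|C_k|\Big).
\end{equation}
Here we used that every class other than a largest one has size at most $|C|/2$.

Every nonempty $U$ with $w(U,U)\ge\alpha|U|/10$ contains a core, namely a subset that maximizes $\theta$. Take a maximal family of disjoint cores. Each nonempty set $U$ of remaining vertices then contains a vertex $i$ with $w(i,U)+w(U,i)<\alpha/5$. By removing such vertices one at a time, we order the vertices so that the cores come first and each other vertex exchanges weight less than $\alpha/5$ with later ones.

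Independently, let each vertex $i$ outside the cores choose an earlier vertex $j$ as its parent, with probability proportional to $w_{ij}$. This probability is at most $5w_{ij}/(4\alpha)$. A block is a core together with its descendants. The expected number $a_i$ of descendants of $i$, including $i$ itself, satisfies
\[
a_i\le1+\frac5{4\alpha}\sum_jw_{ji}a_j,
\]
where $j$ runs over the later vertices outside the cores. Backward induction gives $a_i\le4/3$ outside the cores, and then $a_i=O(1)$ everywhere.

On each block, let $\psi$ be a most frequent color of its core. If $\psi(v)\ne\varphi(v)$, then either the path of parents from $v$ changes color, or it ends at a core vertex where $\psi\ne\varphi$. The number of descendants of a vertex is independent of its own choice of parent. So the first case accounts for $O(\partial\varphi)$ vertices on average. By \eqref{eq:core}, the second accounts for $O(\ell\,\partial\varphi)$. This proves the first estimate. By (C2), it also gives $\E\,\partial\psi=O(\ell\,\partial\varphi)$.

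We build $\mathcal T$ in rounds, starting with the blocks as components. While there are at least two components, each component $U$ chooses a pair $(i,j)$ with $i\in U$ and $j\notin U$, with probability proportional to $w_{ij}$. We then merge along the chosen pairs. Each round at least halves the number of components, so there are $O(\ell)$ rounds.

Both $U$ and its complement contain a core, so (C3) shows that the weight leaving $U$ is at least $\gamma\alpha d/30$. Given the blocks, a pair $(i,j)$ therefore belongs to $\mathcal T$ with probability $O(\ell w_{ij}/d)$. This proves the second estimate.
\end{proof}

The last lemma takes the place of the conditioning on degrees in \cite{Sin}.

\begin{lemma}\label{lem:corank}
Fix a skeleton $\sigma$. For a prime $p$, let $r_p$ be the corank modulo $p$ of the $B\times B$ submatrix of the random Laplacian. There is a random variable $\Xi_\sigma\ge0$ with $\E e^{\eps\Xi_\sigma}\le e^{L^3}$ such that
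\[
r_p\le(1/p+4\eps)|B|+\Xi_\sigma\qquad\text{for all primes }p.
\]
\end{lemma}

\begin{proof}
Fix $p$. Order $B$ by decreasing cost, and build the submatrix by adding one row and one column at a time. Each step increases the corank by at most $1$, and an increase means that the rank stays the same. Given the other entries, this happens for at most one value modulo $p$ of the new diagonal entry. Indeed, if we border a maximal nonsingular submatrix by the new row and column, the determinant is a nonconstant affine function of that entry.

When $j$ is added, condition on all earlier columns and on the $\xi_{ij}$ with $c_i\ge c_j$. This determines the current submatrix except for its last diagonal entry. That entry is a constant minus $\sum_{i:c_i<c_j}\xi_{ij}$. Since $j\in B$, the indices in this sum have total weight at least $\alpha/2$. By (C1), the entry takes any given value modulo $p$ with probability at most
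\[
\frac1p\sum_{t\in\Fp}\exp\Big(-\frac{\alpha d}2\big(1-\cos(2\pi t/p)\big)\Big)\le\frac1p+O(d^{-1/2}).
\]
It follows that
\[
\E e^{\eps r_p}\le\Big(1+\big(1/p+O(d^{-1/2})\big)(e^\eps-1)\Big)^{|B|}\le e^{\eps(1/p+2\eps)|B|}.
\]
Let $\Xi_\sigma$ be the maximum of $(r_p-(1/p+2\eps)|B|)_+$ over the primes $p\le e^{L^3}$. Summing over these primes gives $\E e^{\eps\Xi_\sigma}\le e^{L^3}$.

It remains to treat $p>e^{L^3}$. Let $r_0$ be the corank over $\Q$. A nonzero minor of order $|B|-r_0$ has absolute value at most $(2n^2)^{|B|}$, and is divisible by $p^{r_p-r_0}$. Hence $r_p\le r_0+\eps|B|$. For a prime $p'\in[1/\eps,2/\eps]$ we have $r_0\le r_{p'}\le3\eps|B|+\Xi_\sigma$, which completes the proof.
\end{proof}

\end{document}
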